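\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Co-Haagerup subgroups and the Baum-Connes conjecture]{Co-Haagerup subgroups and the Baum-Connes conjecture: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dell'Aiera's theorem that a countable group satisfies the Baum-Connes conjecture with coefficients as soon as all the subgroups commensurable with some co-Haagerup subgroup do. The proof cuts one crossed product into ideals with zero $K$-theory. We also show that assuming the conjecture only for the finite index overgroups of the given subgroup is enough if and only if the conjecture is stable under finite extensions.
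\end{abstract}

\maketitle

\tableofcontents

\section{Overview and main results}

For a countable group $\Gamma$ acting on a $C^*$-algebra $A$, the Baum-Connes conjecture with coefficients \cite{BCH} proposes to compute the $K$-theory of $A\rtimes_r\Gamma$ from the finite subgroups of $\Gamma$. It fails for some groups \cite{HLS}, but it holds for a-T-menable groups \cite{HK} and for hyperbolic groups \cite{Laf}. Further examples come from stability results, such as those of Oyono-Oyono for extensions \cite{OyoExt} and for actions on trees \cite{OyoTree}.

A-T-menability asks for a metrically proper isometric action on a Hilbert space. One can weaken this by asking only for an orbit whose bounded subsets are finite. The stabilizer of a point of that orbit may then be infinite, and is called \textit{co-Haagerup}. Dell'Aiera proved the corresponding stability result, and applied it to $S$-arithmetic groups.

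\begin{theorem}[{\cite[Theorem 4.1]{D}}]\label{main}
Let $\Gamma$ be a countable discrete group with a co-Haagerup subgroup $\Lambda$. Assume that the Baum-Connes conjecture with coefficients holds for each subgroup of $\Gamma$ commensurable with $\Lambda$. Then it holds for $\Gamma$.
\end{theorem}

The proof in \cite{D} induces the coefficients from $\Gamma$ to $\Gamma\times G$, where $G$ is the Schlichting completion of the pair. It applies Shapiro's lemma, factors the assembly map of $\Gamma\times G$ through a partial assembly map, and analyses the latter over $\underline EG$ with a restriction principle. This follows the treatment of extensions in \cite{OyoExt,CE,CEO}, which was recently revisited with localization algebras in \cite{Zhang}.

Our proof goes in the other direction: it restricts to $\Gamma$ the proper algebra that Higson and Kasparov attach to a locally compact group acting on $\Gamma/\Lambda$. What remains is to show that one crossed product by $\Gamma$ has zero $K$-theory, which takes a full corner and the six-term exact sequence. No product group, partial assembly map, classifying space or crossed product by a non-discrete group enters the argument. Besides basic $K$-theory and $KK$-theory, we quote two results. One is the Higson-Kasparov theorem, which cannot be avoided since the case $\Lambda=1$ of Theorem \ref{main} is the conjecture for a-T-menable groups. The other is Meyer and Nest's general reformulation of the conjecture as a vanishing statement.

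The ingredients have earlier sources. Passing to an a-T-menable locally compact group is the idea of \cite{D}, and rests on Schlichting's construction \cite{Schl}. Factoring through a proper algebra is Kasparov's method \cite{Kas}, and cutting a proper algebra into induced pieces is a classical argument, see \cite{GHT}. The use of weakly contractible algebras to prove stability results is due to Meyer and Nest \cite{MN}. Our contribution is the way these are combined.

The hypothesis calls for a comment. Theorem \ref{main} is the statement that \cite{D} sets out to prove in its fourth section. The introduction of that paper words it differently, assuming the conjecture only for the subgroups that \textit{contain} $\Lambda$ with finite index. We do not prove that wording in general, and the argument of \cite{D} does not give it either. In fact, it is equivalent to a problem that is, as far as we know, still open.

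\begin{proposition}\label{equiv}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] Theorem \ref{main} remains true when the conjecture is assumed only for the subgroups of $\Gamma$ containing $\Lambda$ with finite index.
\item[(b)] A countable group satisfies the Baum-Connes conjecture with coefficients whenever one of its finite index subgroups does.
\end{itemize}
\end{proposition}

The two wordings agree when $\Lambda$ is normal, a-T-menable or hyperbolic (Corollary \ref{cases}). This covers the examples of \cite{D} coming from $Sp(3,1)$ and $Sp(5,1)$.

Section \ref{geometry} contains two elementary lemmas on the symmetries of $\Gamma/\Lambda$, and Section \ref{stability} proves Theorem \ref{main}. Section \ref{finite}, on which that proof does not depend, compares the two hypotheses.

\section{Symmetries of the coset space}\label{geometry}

Let $\Lambda$ be a subgroup of a countable group $\Gamma$, and put $X=\Gamma/\Lambda$ and $x_0=\Lambda\in X$. Two subgroups are \textit{commensurable} if their intersection has finite index in both. The subgroup $\Lambda$ is \textit{co-Haagerup} if there is a $\Gamma$-invariant kernel $\kappa:X\times X\to[0,\infty)$, conditionally of negative type, such that
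$$\{x\in X:\kappa(x_0,x)\leq R\}\quad\text{is finite for every }R.$$
In \cite[Theorem 4.1]{D}, the assumption is that $(\Gamma,\Lambda)$ is a Hecke pair and that $X$ has an equivariant coarse embedding $f$ into a Hilbert space. This implies the above, with $\kappa(x,y)=\|f(x)-f(y)\|^2$: a ball of $X$ lies in finitely many $\Lambda$-orbits, and these are finite for a Hecke pair.

Fix such a kernel $\kappa$. Let $G$ be the group of all permutations of $X$ that preserve $\kappa$, with the topology of pointwise convergence, and let $K$ be the stabilizer of $x_0$. The action of $\Gamma$ on $X$ is a homomorphism $\sigma:\Gamma\to G$ with $\sigma^{-1}(K)=\Lambda$. Its image need not be dense. Every $G$-space or $G$-algebra will be given the action of $\Gamma$ through $\sigma$.

A locally compact group is \textit{a-T-menable} if it has a proper continuous function conditionally of negative type \cite{CCJJV}.

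\begin{lemma}\label{group}
The subgroup $K$ is compact and open, and $G$ is a second countable, locally compact, a-T-menable group.
\end{lemma}

\begin{proof}
The group $G$ is second countable because $X$ is countable, and $K$ is open by definition of the topology. The level sets of $\kappa(x_0,\cdot)$ partition $X$ into finite $K$-invariant sets. So $K$ is a closed subgroup of a product of finite symmetric groups, and is compact.

For a finite set $S\subset X$, the set $\{g\in G: gx_0\in S\}$ is a finite union of cosets of $K$, hence compact. The locally constant function $\psi(g)=\kappa(x_0,gx_0)$ is therefore proper. It is conditionally of negative type since $\psi(g^{-1}h)=\kappa(gx_0,hx_0)$.
\end{proof}

Call an open subset $V$ of a $\Gamma$-space a \textit{slice} if there is a subgroup $H<\Gamma$, commensurable with $\Lambda$, such that
$$\gamma V=V\quad\text{for }\gamma\in H,\qquad \gamma V\cap V=\emptyset\quad\text{for }\gamma\notin H.$$

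\begin{lemma}\label{slices}
Every locally compact Hausdorff proper $G$-space $Z$ is covered by slices.
\end{lemma}

\begin{proof}
Let $z\in Z$. Its stabilizer $G_z$ is compact, so $S=G_zx_0$ is finite. The subgroup $L=\{g\in G:gS=S\}$ is open and contains $G_z$. It lies in $\{g:gx_0\in S\}$, so it is compact. Two compact open subgroups are commensurable, hence $H=\sigma^{-1}(L)$ is commensurable with $\sigma^{-1}(K)=\Lambda$.

Take a compact neighborhood $C$ of $z$. By properness, the set
$$T=\{g\in G\setminus L: gC\cap C\neq\emptyset\}$$
is compact, and none of its elements fixes $z$. So $z$ has an open neighborhood $W\subset C$ with $TW\cap W=\emptyset$. Then $gW\cap W=\emptyset$ for all $g\notin L$. The open set $V=LW$ is $L$-invariant. If $gV$ meets $V$, then $lgl'W$ meets $W$ for some $l,l'\in L$, and so $g\in L$. Thus $V$ is a slice containing $z$, with group $H$.
\end{proof}

\section{Stability of the conjecture for co-Haagerup pairs}\label{stability}

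We now prove Theorem \ref{main}. Some of its special cases predate \cite{D}:
\begin{itemize}
\item for normal $\Lambda$, it is the extension theorem of \cite{OyoExt} with an a-T-menable quotient;
\item for a vertex stabilizer in a locally finite tree, it follows from \cite{OyoTree}.
\end{itemize}

\subsection{Preliminaries}

As usual, $C^*$-algebras with a group action are separable, and $\otimes$ is the minimal tensor product. We write $BCC(\Gamma)$ for the assertion that the assembly map $K_\bullet^{top}(\Gamma,A)\to K_\bullet(A\rtimes_r\Gamma)$ is bijective for every $\Gamma$-algebra $A$.

A $\Gamma$-algebra $A$ is \textit{weakly contractible} if $1_A=0$ in $KK^F(A,A)$ for every finite subgroup $F<\Gamma$. In that case $A\otimes E$ is a weakly contractible $H$-algebra for every subgroup $H<\Gamma$ and every $H$-algebra $E$, since $1_{A\otimes E}=1_A\otimes 1_E$.

\begin{theorem}[{Meyer-Nest \cite[Section 1 and Theorem 5.2]{MN}}]\label{MN}
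For a countable group $\Gamma$, $BCC(\Gamma)$ holds if and only if $K_\bullet(A\rtimes_r\Gamma)=0$ for every weakly contractible $\Gamma$-algebra $A$.
\end{theorem}

A $G$-algebra $P$ is \textit{proper} if there are a locally compact Hausdorff proper $G$-space $Z$ and an equivariant nondegenerate $*$-homomorphism from $C_0(Z)$ to the center of the multiplier algebra of $P$.

\begin{theorem}[{Higson-Kasparov \cite{HK}, see also \cite[Theorem 4.22]{Ech}}]\label{HK}
Let $G$ be a second countable, locally compact, a-T-menable group. There are a proper $G$-algebra $P$ and classes $\eta\in KK^G(\mathbb C,P)$ and $D\in KK^G(P,\mathbb C)$ with $\eta\otimes_PD=1$ in $KK^G(\mathbb C,\mathbb C)$.
\end{theorem}

Given a weakly contractible $\Gamma$-algebra $A$, we show that $K_\bullet(A\rtimes_r\Gamma)=0$ in three steps.
\begin{enumerate}
\item Replace $A$ by $A\otimes P$. Invariant open subsets of $Z$ then give ideals of the crossed product.
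\item The ideal given by the translates of a slice has zero $K$-theory, by the hypothesis on the group of the slice.
\item These ideals generate the crossed product, and the vanishing passes to their sum.
\end{enumerate}

\subsection{Proof of Theorem \ref{main}}

Let $A$ be a weakly contractible $\Gamma$-algebra. By Theorem \ref{MN}, it suffices to prove that $K_\bullet(A\rtimes_r\Gamma)=0$.

\medskip
\noindent\textit{Step 1.} By Lemma \ref{group}, Theorem \ref{HK} applies to the group $G$ of Section \ref{geometry} and provides $P$, $Z$, $\eta$ and $D$. Put $B=A\otimes P$, with the diagonal action of $\Gamma$. Restriction along $\sigma$, tensoring with $A$ and reduced descent preserve Kasparov products and units \cite{Kas}. Applied to $\eta\otimes_PD=1$, they show that the identity of $K_\bullet(A\rtimes_r\Gamma)$ factors through $K_\bullet(B\rtimes_r\Gamma)$. We will prove that the latter group vanishes.

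For $V\subset Z$ open, let $P_V$ be the closed span of $C_c(V)P$, and let $B_V=A\otimes P_V$. These are ideals, and $\gamma(B_V)=B_{\gamma V}$. We have $B_VB_{V'}\subset B_{V\cap V'}$, and partitions of unity show that $B_{\bigcup V_i}$ is the closed span of the $B_{V_i}$.

For $U\subset Z$ open and $\Gamma$-invariant, let $J_U=B_U\rtimes_r\Gamma$. This is the ideal of $J_Z=B\rtimes_r\Gamma$ spanned by the elements $bu_\gamma$ with $b\in B_U$, where the $u_\gamma$ are the canonical unitaries. The intersection of two closed ideals is their product, so the preceding remarks give
\begin{equation}\label{lattice}
J_{U\cap U'}=J_U\cap J_{U'},\qquad J_{\bigcup U_i}=\overline{\textstyle\sum J_{U_i}}.
\end{equation}

\medskip
\noindent\textit{Step 2.} Say that $U\subset Z$ is \textit{small} if $U=\Gamma V$ for a slice $V$. We claim that $K_\bullet(J_U)=0$ in this case.

Let $H$ be the group of the slice. Then $U$ is the disjoint union of the open sets $\gamma V$, for $\gamma H\in\Gamma/H$. The characteristic function of $V$ is thus continuous on $U$. It defines a central projection $e$ in the multiplier algebra of $B_U$, with $eB_U=B_V$, and we view $e$ as a multiplier of $J_U$. For $b\in B_U$,
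$$e(bu_\gamma)e=e\,\gamma(e)\,bu_\gamma=\begin{cases} (eb)u_\gamma&\text{if }\gamma\in H,\\ 0&\text{if }\gamma\notin H.\end{cases}$$
Hence $eJ_Ue=B_V\rtimes_rH$. This corner is full: the ideal it generates contains each $u_\gamma B_Vu_\gamma^*=B_{\gamma V}$, and therefore contains $B_U$. It follows that
$$K_\bullet(J_U)\cong K_\bullet\big((A\otimes P_V)\rtimes_rH\big).$$
The $H$-algebra $A\otimes P_V$ is weakly contractible, and $BCC(H)$ holds because $H$ is commensurable with $\Lambda$. The right-hand side is zero by Theorem \ref{MN}.

\medskip
\noindent\textit{Step 3.} A $\Gamma$-invariant open subset $O$ of a small set $\Gamma V$ is small, since $V\cap O$ is a slice with the same group and $O=\Gamma(V\cap O)$.

We show by induction on $n$ that $K_\bullet(J_U)=0$ when $U$ is a union of $n$ small sets. The case $n=1$ is Step 2. Otherwise, write $U=U'\cup U''$, where $U'$ is a union of $n-1$ small sets and $U''$ is small. By \eqref{lattice},
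$$J_U/J_{U'}\cong J_{U''}/J_{U'\cap U''}.$$
Both $U''$ and $U'\cap U''$ are small, so this quotient has zero $K$-theory by Step 2 and the six-term exact sequence. The ideal $J_{U'}$ has zero $K$-theory by induction. Hence so does $J_U$.

By Lemma \ref{slices}, the small sets cover $Z$. By \eqref{lattice}, $B\rtimes_r\Gamma$ is then the closure of the directed union of the ideals $J_U$, where $U$ runs over the finite unions of small sets. Continuity of $K$-theory gives $K_\bullet(B\rtimes_r\Gamma)=0$, and the theorem is proved. \qed

\medskip
The quotients in Step 3 are never identified with crossed products, so no exactness assumption on $\Gamma$ is needed.

\section{Commensurable subgroups and finite extensions}\label{finite}

We use here that the conjecture with coefficients passes to subgroups and to finite direct products \cite{CE,OyoExt}. In particular, the hypothesis of Theorem \ref{main} is necessary for its conclusion.

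Whether the conjecture passes to finite extensions is a long-standing question. Schick \cite{Schick} settled some cases, and Meyer \cite{Meyer} showed that the analogue for one fixed coefficient algebra is false. Nishikawa and Petrosyan \cite{NP} avoid the question by requiring the conjecture for all finite wreath products.

\begin{proof}[Proof of Proposition \ref{equiv}]
Assume (b), and let $\Lambda<\Gamma$ be co-Haagerup with $BCC(\Lambda)$. If $H$ is commensurable with $\Lambda$, then $BCC(H\cap\Lambda)$ holds, and (b) gives $BCC(H)$. Theorem \ref{main} yields $BCC(\Gamma)$, which proves (a).

Assume (a), and let $E$ be a countable group with a finite index subgroup satisfying the conjecture. Passing to the normal core, we get a normal subgroup $N$ with $BCC(N)$ and with $F=E/N$ finite. Put
$$C=\mathbb Z/2,\qquad \Lambda=N\times C,\qquad \Gamma=E*_N\Lambda.$$
Then $N$ is normal in $\Gamma$, and $\Gamma/N=F*C$. The coset space $\Gamma/\Lambda=(F*C)/C$ is an orbit of vertices in the Bass-Serre tree of $F*C$. This tree is locally finite and its distance is conditionally of negative type, so $\Lambda$ is co-Haagerup.

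Let $H<\Gamma$ contain $\Lambda$ with finite index. The finite group $H/N$ contains $C$ and fixes a vertex. Edge stabilizers in $F*C$ are trivial, so $C$ fixes a single vertex, whose stabilizer is $C$. Thus $H=\Lambda$. Since $BCC(N\times C)$ holds, (a) gives $BCC(\Gamma)$. Finally, $E$ is a subgroup of $\Gamma$, whence $BCC(E)$.
\end{proof}

This example also shows why the argument of \cite{D} needs all the commensurable subgroups. That argument uses the conjecture for the preimages in $\Gamma$ of the compact open subgroups of the Schlichting completion. Here, if $F\neq1$, the completion is the discrete group $F*C$, and the preimage of $F$ is $E$. No conjugate of $E$ lies in a subgroup containing $\Lambda$ with finite index.

In the following cases, the difficulty does not arise.

\begin{corollary}\label{cases}
Let $\Lambda$ be a co-Haagerup subgroup of a countable group $\Gamma$. Each of the following conditions implies $BCC(\Gamma)$:
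\begin{enumerate}
\item $\Lambda$ is normal, and the conjecture with coefficients holds for the subgroups of $\Gamma$ containing $\Lambda$ with finite index;
\item $\Lambda$ is a-T-menable or Gromov hyperbolic;
\item $BCC(\Lambda\wr F)$ holds for every finite group $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it is enough to check $BCC(H)$ for $H$ commensurable with $\Lambda$. In case (1), $H$ is a subgroup of $H\Lambda$, which contains $\Lambda$ with finite index. In case (2), $H$ is again a-T-menable or hyperbolic, and \cite{HK} or \cite{Laf} applies. In case (3), let $N$ be the normal core of $H\cap\Lambda$ in $H$. By the Kaloujnine-Krasner theorem, $H$ embeds into $N\wr(H/N)$, which is a subgroup of $\Lambda\wr(H/N)$.
\end{proof}

\end{document}
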